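# Integer flows modulo p: counting linear extensions of planar lattices and graphs with given degrees is #P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that counting linear extensions is #P-complete for planar lattices, and even for subdivisions of a rectangular grid. The proof uses the duality between order polytopes and flow polytopes to turn the count into a count of integer flows. These counts satisfy a Lucas-type congruence when edges are replicated, and the congruence lets a grid compute a permanent. By replicating vertices of a complete bipartite network instead, we prove that counting simple graphs with a given degree sequence is #P-complete, as conjectured by Pak.

## 1. Results and previous work

All hardness statements are under deterministic polynomial-time Turing reductions. We reduce from the permanent of a 0/1 matrix, which is #P-complete [17].

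### Planar posets

Let e(P) be the number of linear extensions of a finite poset P. A *planar lattice* is a finite poset with a minimum and a maximum whose Hasse diagram has an upward drawing without crossings. Such a poset is a lattice and has order dimension at most two [2, 9].

Brightwell and Winkler [5] proved that computing e(P) is #P-complete. Dittmer and Pak [6] proved the same for height two, for incidence posets, and for dimension two. Their gadgets for dimension two were found by computer. Arenas, Schild and Subercaseaux [1] recently proved hardness for N-free posets of height three.

On the other hand, e(P) is computable in polynomial time for skew Young diagrams, for series-parallel posets, and for cover graphs of bounded treewidth [8]. To my knowledge the planar case was open, even under the weaker requirement that only the undirected cover graph be planar.

A *grid* is a product of two chains. A *subdivided grid* is obtained from a grid by inserting a nonempty chain of new elements into every cover relation.

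**Theorem 1.** Computing e(P) is #P-complete for subdivided grids. In particular, it is #P-complete for posets that are simultaneously planar lattices, of dimension two, N-free, and of maximum degree at most four in the Hasse diagram.

This strengthens the #P-completeness theorem for dimension two in [6], and the proof needs no computer. For the grid itself, e(P) is given by the hook-length formula.

**Corollary 2.** Computing each of the following is #P-hard:

- e(P) for graded planar lattices;
- the volume of the unit flow polytope of a planar acyclic graph;
- the volume of a face of the Chan–Robbins–Yuen polytope, and hence of a face of the Birkhoff polytope.

### Degree sequences

Dyer, Kannan and Mount [7] proved that counting matrices with *unbounded* nonnegative integer entries and given margins is #P-complete for binary input. Panova [15] recently proved this for unary input; I rely on the account of that result in [10]. The corresponding problems for graphs without multiple edges are recorded as open by Berger [4]. Pak [14] conjectured part (b) of the next theorem.

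**Theorem 3.** Counting each of the following is #P-complete:

(a) 0/1 matrices with given row and column sums;

(b) labelled simple graphs with a given degree sequence;

(c) labelled simple digraphs with given in-degrees and out-degrees.

### Sources of the method

Theorem 1 rests on the central idea of Mészáros, Morales and Striker [13]. The order polytope of a planar lattice is the flow polytope of its dual graph, so its linear extensions are equinumerous with certain integer flows. Subdividing a cover relation replicates a dual edge. Modulo p, the multiplicities then act as free parameters in 𝔽ₚ.

The matrices in Theorem 3 are the integer flows on a complete bipartite network with unit capacities. There we use the multiplicities of vertices as the free parameters. That proof does not use planar duality and can be read independently.

Counting modulo many primes goes back to [17, 5]. Circuits are simulated, by different means, in [6] and by Liu and Meng [11]. Giving gadget multiplicities negative or fractional values, by rational interpolation, is the method of [1].

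## 2. A congruence for volumes of flow polytopes

A *network* G is a finite acyclic directed multigraph with a unique source s and a unique sink t. Let V be the set of its other vertices, and let δ_v be the in-degree of v. Write vol(G) for the normalized volume of the polytope of nonnegative flows of size one from s to t. We use two published results.

**Fact A** ([13, Theorems 3.11 and 3.14], the first due to Postnikov, together with Stanley [16]). Let L be a planar lattice with a fixed upward drawing. Its dual network G has one vertex for each bounded face, vertices s and t for the regions to the left and right of the drawing, and one edge crossing each cover relation from left to right. The order polytope of L with its minimum and maximum removed is integrally equivalent to the flow polytope of G. Hence e(L) = vol(G).

**Fact B** (Postnikov–Stanley and Baldoni–Vergne; see [3], [12], [13, Theorem 3.4]). The volume vol(G) is the number of nonnegative integer flows on G with net outflow 0 at s and δ_v − 1 at each v ∈ V.

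Take variables x_v for v ∈ V, and set x_s = 0 and x_t = 1. Fact B then reads

$$
\operatorname{vol}(G)=\Big[\prod_{v\in V}x_v^{\delta_v-1}\Big]R_G(x),
\qquad
R_G(x)=\prod_{\eta:\,v\to w}\Big(1-\frac{x_v}{x_w}\Big)^{-1}. \tag{1}
$$

Brackets denote coefficient extraction, and each factor is expanded as a geometric series. Every coefficient is a finite sum because G is acyclic.

**Lemma 4.** Let p be a prime. Give each edge η of G an integer u_η ∈ [0, p−1], and suppose that Σ u_η ≤ (p−1)|V|. Let Gᵘ be obtained by replacing each η with p − u_η parallel edges, and put

$$
Q(x)=\prod_{\eta:\,v\to w}(x_w-x_v)^{u_\eta}.
$$

Then

$$
\operatorname{vol}(G^u)\equiv \operatorname{vol}(G)\cdot\Big[\prod_{v\in V}x_v^{p-1}\Big]Q \pmod p .
$$

Moreover, this coefficient of Q is unchanged by any invertible affine change of variables over 𝔽ₚ.

*Proof.* Let U_v be the sum of u_η over the edges entering v. The in-degree of v in Gᵘ is pδ_v − U_v. Modulo p,

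$$
(1-y)^{-(p-u)}\equiv(1-y)^u(1-y^p)^{-1},
$$

and therefore

$$
R_{G^u}(x)\equiv Q(x)\,R_G(x^p)\prod_{v\in V} x_v^{-U_v}.
$$

By (1),

$$
\operatorname{vol}(G^u)\equiv\Big[\prod_{v\in V} x_v^{p\delta_v-1}\Big]\,Q(x)\,R_G(x^p).
$$

A monomial of Q contributes only if all its exponents are congruent to −1 modulo p. Since Q is a polynomial of degree at most (p−1)|V|, the only such monomial is ∏ x_v^{p−1}. The complementary coefficient of R_G(xᵖ) is vol(G), again by (1).

The last assertion is the Chevalley–Warning argument. The sum of aᵏ over a ∈ 𝔽ₚ is −1 if k is a positive multiple of p−1, and is 0 otherwise. So for any polynomial of degree at most (p−1)|V|, the coefficient in question is (−1)^{|V|} times the sum of its values on 𝔽ₚ^V. An invertible affine substitution preserves both this sum and the degree bound. ∎

## 3. Subdivided grids evaluate differential operators

Fix m, ℓ ≥ 1 and an odd prime p. Consider the product of chains with m+1 and ℓ+1 elements. Its dual network has a vertex v_{ij} for each square, where 1 ≤ i ≤ m and 1 ≤ j ≤ ℓ. Use the conventions v_{0j} = v_{i0} = s and v_{m+1,j} = v_{i,ℓ+1} = t. The edges are:

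- *horizontal* edges v_{ij} → v_{i,j+1}, for 1 ≤ i ≤ m and 0 ≤ j ≤ ℓ;
- *vertical* edges v_{i−1,j} → v_{ij}, for 1 ≤ i ≤ m+1 and 1 ≤ j ≤ ℓ.

Replacing a cover relation by a chain with N covers replaces its dual edge by N parallel edges. Let L₀ be the subdivided grid with N = 2 everywhere. It does not depend on p.

Given two m×ℓ arrays b and c of integers in [0, p−1], let L(b,c) be the subdivided grid with

- N = p + 1 + c_{ij} on the horizontal edge leaving v_{ij};
- N = 2p − b_{ij} on the vertical edge entering v_{ij};
- N = 2p on all remaining edges.

We now define operators on 𝔽ₚ[X₁,…,X_m], with the convention X₀ = 0. Let ∂ᵢ^{[k]} be the divided derivative, defined by

$$
f(X_1,\dots,X_i+z,\dots,X_m)=\sum_{k\ge0} z^k\,\partial_i^{[k]}f .
$$

The j-th *column operator* is

$$
C_jf=\Big(\prod_{i=1}^m\partial_i^{[c_{ij}]}\Big)\Big(f\cdot\prod_{i=1}^m(X_i-X_{i-1})^{b_{ij}}\Big).
$$

**Proposition 5.** Suppose that Σ b_{ij} = Σ c_{ij} = S. Then Z = C_ℓ⋯C₁(1) is a constant, and

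$$
e(L(b,c))\equiv(-1)^S\,e(L_0)\,Z \pmod p .
$$

*Proof.* The polynomial Z is homogeneous of degree S − S = 0, so it is a constant.

Apply Lemma 4 to the dual of L₀, in which every edge of the grid network is doubled. Put u = p−1−c_{ij} on one copy of the horizontal edge leaving v_{ij}. Put u = b_{ij} on one copy of the vertical edge entering v_{ij}. Put u = 0 on all other edges.

Then Σ u = (p−1)mℓ, and Gᵘ is the dual of L(b,c). By Fact A, it remains to show that the coefficient of Q in Lemma 4 is (−1)^S Z.

Write x_{ij} for the variable of v_{ij}. Make the invertible affine change of variables z_{ij} = x_{ij} − x_{i,j+1}, so that

$$
x_{ij}=1+y_{ij},\qquad y_{ij}=z_{ij}+z_{i,j+1}+\dots+z_{i\ell}.
$$

Since p is odd, the horizontal edges contribute (−1)^S ∏ z_{ij}^{p−1−c_{ij}} to Q. We therefore need the coefficient of ∏ z_{ij}^{c_{ij}} in the product over the vertical edges.

That product has S affine factors, and the required monomial has degree S. So the constant terms of the factors may be dropped. With y_{0j} = 0, the required coefficient is

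$$
\Big[\prod_{i,j}z_{ij}^{c_{ij}}\Big]\prod_{i,j}(y_{ij}-y_{i-1,j})^{b_{ij}}. \tag{2}
$$

Let **y**_j and **z**_j denote the j-th columns of these arrays, with **y**_{ℓ+1} = 0. Then **y**_j = **y**_{j+1} + **z**_j, and no later column of y involves **z**_j. For any polynomial f,

$$
\Big[\prod_i z_{ij}^{c_{ij}}\Big]f(\mathbf y_j)=\Big(\prod_i\partial_i^{[c_{ij}]}f\Big)(\mathbf y_{j+1}).
$$

Extract the coefficients in (2) in the order j = 1, …, ℓ. The result is C_ℓ⋯C₁(1) evaluated at 0, which is Z. ∎

*Example.* Let m = ℓ = 1 and b = c. Then Z = 1 and e(L₀) = 20. The proposition says that $\binom{7p-1}{3p+c}\equiv 20(-1)^c \pmod p$, a case of Lucas's theorem.

## 4. Proof of Theorem 1

### Gates

Let 1 ≤ i ≤ m and 0 ≤ k ≤ m, with |i−k| = 1. For α ∈ 𝔽ₚ, choose c ∈ [0, p−1] with c ≡ α − 1, and define

$$
T_{ik}(\alpha)f=\partial_i^{[c]}\big((X_i-X_k)^c f\big).
$$

If k = i−1, this is a column operator. If k = i+1, it is (−1)^c times a column operator. In both cases the column has the same b-sum and c-sum.

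The gate T_{ik}(α) commutes with multiplication by polynomials not involving Xᵢ. With d = Xᵢ − X_k, it sends dʳ to $\binom{r+c}{r}d^r$. In particular,

$$
1\mapsto1,\qquad d\mapsto\alpha d,\qquad d^2\mapsto\tfrac{\alpha(\alpha+1)}2\,d^2. \tag{3}
$$

**Lemma 6.**

(a) On polynomials of degree at most 1 in Xᵢ, the gate T_{ik}(α) is the substitution Xᵢ ↦ αXᵢ + (1−α)X_k.

(b) On polynomials of degree at most 2 in X₁, the operator T₁₀(−1)² deletes the monomials divisible by X₁² and fixes the others.

(c) On polynomials of degree at most 1 in each of Xᵢ and X_{i+1}, the operator

$$
T_{i,i+1}(-1)\;T_{i+1,i}(2)\;T_{i,i+1}(\tfrac12)
$$

interchanges Xᵢ and X_{i+1}.

*Proof.* Parts (a) and (b) follow at once from (3).

For (c), put x = Xᵢ, y = X_{i+1} and d = x − y. The operator is linear over the other variables, so it suffices to check it on 1, d, y and xy. It fixes 1. The first and third gates are linear over y, and the second is linear over x. Applying the three gates in turn, starting with the rightmost, gives

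$$
d\ \mapsto\ \tfrac12d\ \mapsto\ d\ \mapsto\ -d,
$$

$$
y\ \mapsto\ y=x-d\ \mapsto\ x-2d=y-d\ \mapsto\ y+d=x,
$$

$$
\begin{aligned}
xy=y^2+yd\ &\mapsto\ y^2+\tfrac12yd=x^2-\tfrac32xd+\tfrac12d^2\\
&\mapsto\ x^2-3xd+\tfrac32d^2=y^2-yd-\tfrac12d^2\\
&\mapsto\ y^2+yd=xy.
\end{aligned}
$$

This proves (c). ∎

Part (c) lets two variables cross, although the poset is planar.

### Computing a permanent

Let A be an n×n matrix with entries 0 and 1, and take m = n+1. Give the variables X₁, …, X_m the names Y, W₁, …, W_n.

Call a polynomial *multiaffine* if it has degree at most 1 in each variable. While the current polynomial is multiaffine, Lemma 6(c) lets us permute the names among the positions 1, …, m. Moving one or two names to prescribed positions takes O(n) gates.

Let π delete all monomials divisible by some W_j², and put

$$
F_r=\pi\Big(\prod_{i=1}^r\sum_{j=1}^nA_{ij}W_j\Big).
$$

Then F₀ = 1, F_r = Σ_j A_{rj} π(W_j F_{r−1}), and F_n = per(A) W₁⋯W_n. The following steps turn F = F_{r−1} into F_r.

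1. Move Y to position 1 and multiply by X₁. This multiplication is a column operator. The result is YF.

2. Treat in turn each j with A_{rj} = 1. The current polynomial has the form YF + H, where H is multiaffine in W₁, …, W_n.
   - Move Y to position 1 and apply T₁₀(2). This gives 2YF + H.
   - Move W_j to position 1 and Y to position 2, and apply T₂₁(1/2). This gives (Y + W_j)F + H.
   - Apply T₁₀(−1)². This gives YF + H + π(W_jF), which is again multiaffine.

3. Move Y to position 1 and apply T₁₀(0). This sets Y = 0 and leaves F_r.

Do this for r = 1, …, n. Then use one more column to differentiate once in each W_j. The output is per(A) modulo p.

The program has ℓ = O(n³) columns, and ℓ does not depend on p. The n multiplications in step 1 balance the n final derivatives, and every other column is balanced. Hence Σ b_{ij} = Σ c_{ij}.

Proposition 5 now gives, for every odd prime p, an explicit subdivided grid L_p with O(pn⁴) elements such that

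$$
e(L_p)\equiv\pm\,e(L_0)\operatorname{per}(A)\pmod p . \tag{4}
$$

The sign is known: it is the product of (−1)^S and the signs (−1)^c of the gates T_{i,i+1}.

### The reduction

Query the oracle for E = e(L₀). This is a positive integer with polynomially many bits, and it has at most log₂E prime divisors.

Choose the n smallest odd primes that exceed n and do not divide E. They are among the first 2n + 2 + log₂E primes, so they are polynomially bounded. For each of them, query e(L_p) and obtain per(A) modulo p from (4).

The product of these primes exceeds n!, and 0 ≤ per(A) ≤ n!. The Chinese remainder theorem therefore determines per(A). Membership in #P is clear.

Finally, a subdivided grid is a planar lattice of maximum degree at most four. Each of its cover relations has an endpoint with exactly one upper cover and one lower cover. No cover relation can therefore be the middle edge of an N, so the poset is N-free. This proves Theorem 1. ∎

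*Proof of Corollary 2.* In a subdivided grid, replace an inserted chain of k elements by an antichain of k elements. This multiplies e(P) by k!. Doing so for every inserted chain gives a graded planar lattice.

The second claim follows from Theorem 1 and Fact A.

For the third, subdivide every edge of the dual network once. This preserves the flow polytope up to integral equivalence and makes the network a simple graph. Its flow polytope is then a face of the flow polytope of a complete acyclic graph. The latter is the Chan–Robbins–Yuen polytope, a face of the Birkhoff polytope [13, §§2 and 3.1]. ∎

## 5. Proof of Theorem 3

Let A be an n×n matrix with entries 0 and 1. We fix 2n row sums and encode A in the multiplicities of the column sums.

### The row sums

Put K = n³ + n². For 1 ≤ i, j ≤ n, define

$$
k_i=K+i,\qquad k_{n+j}=2K+nj,\qquad \sigma_{ij}=k_i+k_{n+j}=3K+i+nj .
$$

Let D = k₁ + ⋯ + k_{2n}. We need three properties.

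**(P1)** The σ_{ij} are distinct, and {i, n+j} is the only pair of indices whose k-values sum to σ_{ij}. Indeed, 3K < σ_{ij} ≤ 4K. Two of the first n values sum to at most 3K, and two of the last n sum to more than 4K.

**(P2)** Each σ_{ij} − 1 exceeds all of k₁, …, k_{2n}, because 3K + n > 2K + n².

**(P3)** Any n+1 of the σ_{ij}, with repetition allowed, sum to more than D. Indeed, D = Σᵢ σ_{ii} ≤ 3Kn + K < 3K(n+1).

### The count as a polynomial in power sums

Let ν = (ν₁, …, ν_q) be a list of positive integers with N = Σν_h − D ≥ 0. Let B(ν) be the number of 0/1 matrices with column sums ν whose row sums are k₁, …, k_{2n} followed by N ones.

Suppose the first 2n rows are filled and put c_h ones in column h. The remaining rows can be filled in

$$
\frac{N!}{\prod_h(\nu_h-c_h)!}=\frac{N!}{\prod_h\nu_h!}\prod_h(\nu_h)_{c_h}
$$

ways, where (x)_c = x(x−1)⋯(x−c+1). The right side correctly vanishes if some c_h > ν_h. Write yᵏ = y₁^{k₁}⋯y_{2n}^{k_{2n}}. Summing over the first 2n rows gives

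$$
\frac{\prod_h\nu_h!}{N!}\,B(\nu)=[y^k]\prod_{h=1}^q g(\nu_h;y),
\qquad
g(x;y)=\sum_{I\subseteq\{1,\dots,2n\}}(x)_{|I|}\prod_{i\in I}y_i . \tag{5}
$$

Since g(0;y) = 1, we can write log g(x;y) = Σ_{a≥1} xᵃ G_a(y) as a formal power series in y.

**Lemma 7.** For every a ≥ 1,

$$
G_a=\frac{(-1)^{a-1}}a\sum_i y_i^a\;+\;(-1)^a\sum_{i<j}\ \sum_{\substack{\alpha+\beta=a+1\\ \alpha,\beta\ge1}}y_i^\alpha y_j^\beta\;+\;(\text{terms of degree}\ge a+2).
$$

*Proof.* We have $\varepsilon^r(1/\varepsilon)_r=1-\binom r2\varepsilon+O(\varepsilon^2)$. Hence

$$
g(1/\varepsilon;\varepsilon y)=\prod_i(1+y_i)\cdot\Big(1-\varepsilon\sum_{i<j}\frac{y_iy_j}{(1+y_i)(1+y_j)}+O(\varepsilon^2)\Big).
$$

Its logarithm is

$$
\sum_i\log(1+y_i)-\varepsilon\sum_{i<j}\frac{y_iy_j}{(1+y_i)(1+y_j)}+O(\varepsilon^2).
$$

The substitution sends a monomial xᵃyʷ to ε^{|w|−a}yʷ, where |w| is the total degree in y. No negative power of ε occurs, so G_a has no terms of degree below a. The coefficients of ε⁰ and ε¹ give the stated terms of degrees a and a+1. ∎

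Define

$$
\Psi(P_1,\dots,P_D)=[y^k]\exp\Big(\sum_{a=1}^DP_aG_a(y)\Big).
$$

Only terms of degree at most D in the logarithm and the exponential matter. So Ψ is a polynomial with coefficients in ℤ[1/D!], and it can be reduced modulo any prime p > D. By Lemma 7, the G_a with a > D do not affect the coefficient of yᵏ. Thus the integer in (5) equals Ψ evaluated at the power sums P_a = Σ_h ν_hᵃ.

**Lemma 8.** Let p > D be prime. One oracle call for B, and time polynomial in p, suffice to evaluate Ψ at any given point (P₁, …, P_D) of 𝔽ₚ^D.

*Proof.* The matrix (rᵃ), with 1 ≤ a, r ≤ D, is invertible modulo p, because 1, …, D are distinct nonzero residues. Solve

$$
\sum_{r=1}^D\mu_r\,r^a\equiv P_a\pmod p\qquad(1\le a\le D)
$$

for integers μ_r ∈ [p, 2p−1]. Let ν contain μ_r copies of r for each r. Then D ≤ Σν_h ≤ 2pD².

Query B(ν), compute the left side of (5) exactly over the integers, and then reduce it modulo p. ∎

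### Recovering the permanent

**Lemma 9.** Substitute

$$
P_{\sigma_{ij}-1}=(-1)^{\sigma_{ij}-1}A_{ij}\,\tau^{\sigma_{ij}}\qquad(1\le i,j\le n),
$$

and set all other P_a equal to 0. Then Ψ becomes a polynomial in τ of degree at most D, and its coefficient of τ^D is per(A).

*Proof.* Put H = Σ P_aG_a and expand exp H = Σ_r Hʳ/r!. A contribution to the coefficient of yᵏ is a product of r monomials τ^σ yʷ of H. Here each σ is some σ_{ij}, and the exponent vectors w sum to k.

By (P2), none of these monomials comes from the first sum in Lemma 7. So each has |w| ≥ σ, and the total degree in τ is at most D.

That degree equals D exactly when every factor has |w| = σ. In this case each factor comes from the second sum in Lemma 7. It involves exactly two of the variables y, and its coefficient is A_{ij}, where σ = σ_{ij}.

By (P3), r ≤ n. All 2n variables must occur, so r = n and each variable occurs in exactly one factor. Every variable therefore has its full exponent from k in that factor. By (P1), each factor is

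$$
A_{ij}\,\tau^{\sigma_{ij}}\,y_i^{k_i}\,y_{n+j}^{k_{n+j}}
$$

for some i and j.

The pairs (i,j) thus form a permutation. Each permutation arises in n! orders, which cancels the factor 1/n!. The total is per(A). ∎

Take the n smallest primes above D. They are polynomially bounded, since D = O(n⁴). For each prime, use Lemma 8 to evaluate the polynomial of Lemma 9 at τ = 0, 1, …, D. Interpolation gives per(A) modulo that prime. The product of the primes exceeds n!, so the Chinese remainder theorem determines per(A). This proves hardness in (a).

For (b), take row sums r₁, …, r_M and column sums ν₁, …, ν_q with equal totals. Consider the degree sequence

$$
(r_1+M-1,\dots,r_M+M-1,\ \nu_1,\dots,\nu_q).
$$

In a simple graph with these degrees, let E₁ count the edges among the first M vertices and E₂ the edges among the last q. Subtracting the two degree sums gives 2E₁ − 2E₂ = M(M−1). So the first M vertices form a clique, and the last q form an independent set. The graphs are therefore in bijection with the 0/1 matrices having the given margins.

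For (c), prescribe the (out-degree, in-degree) pairs (rᵢ, 0) and (0, ν_h). The digraphs again correspond bijectively to the matrices.

All three problems are clearly in #P. This proves Theorem 3. ∎
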